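\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\widetilde{\mathcal{W}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{\bf Counting the jammed states of social balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the theory of social balance, each edge of the complete graph on $n$ vertices carries a sign, and the energy counts the triangles whose signs have a negative product. Local minima of the energy that are not global minima are called jammed states. The problem of counting them goes back to Antal, Krapivsky and Redner (2005), and the best previous lower bound is $2^{\Omega(n\log n)}$. We show that their number is $2^{\Theta(n^2)}$. More precisely, it lies between $2^{(1/4-o(1))n^2}$ and $2^{(1/2-c)n^2}$ for some $c>0$. The same order of growth holds near every energy between the ground state energy $-1$ and the largest possible value $0$, and we identify the exponent to first order near the ground state. Almost all jammed states have energy at least $-2^{-3/2}-o(1)$. Finally, we compute the exponent exactly when the fraction of weakly stable edges is bounded by a given number not exceeding one half.
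\end{abstract}

\section{Introduction}

This paper determines the order of growth of the number of local minima in the energy landscape of social balance (see Theorem~\ref{thm:total}). We then refine the count according to the energy (see Theorem~\ref{thm:energy}) and according to the number of weakly stable edges (see Theorem~\ref{thm:weak}). Both refinements yield properties of a typical local minimum (see Corollary~\ref{cor:typical}).

\subsection{Background}

Consider a group of $n$ people, any two of whom are either friends or enemies. Following \citet{Heider1946}, a triangle is called \emph{balanced} when it contains an even number of hostile pairs. \citet{Cartwright1956} proved that all triangles are balanced precisely when the group splits into at most two mutually hostile cliques of friends. There are $2^{n-1}$ such \emph{balanced states}.

\citet{Antal2005} studied the dynamics in which one relationship changes at a time and the number of unbalanced triangles may not increase. They found that it can be trapped in local minima, which they named \emph{jammed states}, and they took up the problem of counting these. Configurations of three hostile cliques gave them a lower bound of about $3^n$, which they pointed out might be far from the truth.

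\citet{Marvel2009} investigated where in the landscape the jammed states lie. With the energy normalised to $[-1,1]$, they proved that a jammed state has energy at most $0$. They attained this value by means of Paley graphs, and noted that two-graphs give strict local minima with energy close to $0$. In their simulations, local search mostly produced jammed states with few cliques and low energy.

The strongest count known to us is due to \citet{Chatterjee2022}, who obtained $2^{\Omega(n\log n)}$ jammed states by relabelling the vertices of a circular pattern. This is also the bound reported in the recent survey by \citet{Vaccario2026}. We know of no earlier upper bound that improves the exponent in the trivial bound $2^{n^2/2}$. Thus the logarithm of the number of jammed states was only known to lie between the orders $n\log n$ and $n^2$.

Relabelling a fixed pattern yields at most $n!$ states. To reach the order $n^2$, a positive fraction of the edges must be chosen almost freely, and every choice must make those same edges stable. We show that this can be arranged for asymptotically half of all edges.

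\subsection{A short primer on jammed states}

Write $s_{ij}=1$ for friends and $s_{ij}=-1$ for enemies. The \emph{stability} of an edge is the number of balanced triangles containing it minus the number of unbalanced ones. A state is a strict local minimum when all stabilities are positive. We first recall the construction of \citet{Antal2005}.

\begin{example}
Take three mutually hostile cliques of $n/3$ friends each. A friendly edge has stability $n-2$ and a hostile edge has stability $n/3-2$, so the state is jammed for $n\ge9$. The only freedom lies in assigning the vertices to the cliques.\hfill$\square$
\end{example}

In the next example a positive fraction of the edges have stability $2$. Almost all triangles through such an edge cancel, and the few that remain favour its current sign.

\begin{example}\label{ex:simple}
Let $n$ be even and $\alpha\in(0,\frac12)$. Split the vertices into sets $A$ and $B$ of sizes $a=4\lfloor\alpha n/4\rfloor$ and $b=n-a$. Divide $A$ into groups of four, and each group into two pairs. Let the edges between the two pairs of a group be hostile, and let all other edges inside $A$ or inside $B$ be friendly. For each group, independently, choose a uniform vector $y\in\{-1,1\}^B$ with sum zero. Join one pair of the group to $B$ with the signs $y$, and the other pair with the signs $-y$.

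Let $K$, $L$ and $Y$ be the sign matrices inside $A$, inside $B$, and between $A$ and $B$, with zeros on the diagonals of $K$ and $L$. Then $KY=3Y$ and $YL=-Y$, so every edge between $A$ and $B$ has stability $3-1=2$. Edges inside $B$, and edges inside a group, have stability at least $b-a-2$. An edge between groups with vectors $y$ and $y'$ has stability $a-10\pm\langle y,y'\rangle$. With probability tending to one, all these inner products are $o(n)$. We obtain $2^{(\alpha(1-\alpha)/4-o(1))n^2}$ jammed states.\hfill$\square$
\end{example}

Example~\ref{ex:simple} stores one bit in four edges. To store almost one bit per edge we will use large hostile cliques inside $A$. The edges towards $B$ support such cliques only weakly, so the rest of $A$ must exert very little pressure on them. A pattern taken from a finite affine plane achieves this.

\subsection{Outline}

Section~\ref{s:prelim} fixes notation and states the results we use from the literature. Section~\ref{s:main} contains the theorems. Section~\ref{s:examples} describes the three building blocks of our construction and indicates what remains open. The theorems are proved in Section~\ref{s:proofs}.

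\section{Preliminaries}\label{s:prelim}

Throughout, $\log$ is the logarithm to base $2$, and $H(x)=-x\log x-(1-x)\log(1-x)$. We write $[n]=\{1,\dots,n\}$, $I$ for an identity matrix and $J$ for an all-ones matrix.

\subsection{The energy landscape}

Let $\cS_n$ be the set of \emph{states}, that is, of symmetric $n\times n$ matrices $S=(s_{ij})$ with zero diagonal and all other entries in $\{-1,1\}$. The energy of $S$ and the stability of the edge $ij$ are
\[
U(S)=-\binom n3^{-1}\sum_{i<j<k}s_{ij}s_{jk}s_{ki}=-\frac{\tr S^3}{n(n-1)(n-2)},
\qquad \kappa_{ij}=s_{ij}(S^2)_{ij}.
\]
Reversing the sign of $ij$ raises the energy by $2\kappa_{ij}/\binom n3$. A state is \emph{jammed} if it is not balanced and $\kappa_{ij}\ge0$ for all $i\ne j$. It is \emph{strictly jammed} if, in addition, all these inequalities are strict. We denote the two sets of states by $\cJ_n$ and $\cJ_n^+$. Both notions appear in the literature, and our results cover both. In a jammed state $\kappa_{ij}=|(S^2)_{ij}|$, and so $U(S)\le0$.

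\subsection{Graphons}

A \emph{kernel} is a symmetric measurable function $W\colon[0,1]^2\to[-1,1]$. Equivalently, $(1+W)/2$ is a graphon. For $S\in\cS_n$, let $W^S$ be the kernel that equals $(S-I)_{ij}$ on $(\frac{i-1}n,\frac in]\times(\frac{j-1}n,\frac jn]$. Then $(1+W^S)/2$ is the graphon of the friendly edges. Put
\[
\|W\|_\square=\sup_{|f|,|g|\le1}\Big|\iint W(x,y)f(x)g(y)\,dx\,dy\Big|.
\]
The cut distance between $W$ and $V$ is the infimum of $\|W-V'\|_\square$ over the measure-preserving relabellings $V'$ of $V$. Identifying kernels at distance zero gives a compact metric space $\cW$ \citep{Lovasz2007}. Define
\[
\Ent(W)=\frac12\iint H\Big(\frac{1+W(x,y)}2\Big)\,dx\,dy.
\]
The following is the large deviation upper bound of \citet[Lemma~2.1 and Theorem~2.3]{Chatterjee2011} for edge probability $\frac12$, written as a counting statement.

\begin{theorem}\label{thm:CV}
The function $\Ent$ is upper semicontinuous on $\cW$, and for every closed set $\cC\subseteq\cW$,
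\[
\limsup_{n\to\infty}n^{-2}\log\big|\{S\in\cS_n\colon W^S\in\cC\}\big|\le\sup_{W\in\cC}\Ent(W).
\]
\end{theorem}

\subsection{Probabilistic estimates}

We use the bound $\sum_{i\le\theta N}\binom Ni\le2^{H(\theta)N}$ for $\theta\le\frac12$. We also use the inequality of \citet{Hoeffding1963}: a sum of $N$ independent random variables with values in $[-C,C]$ deviates from its mean by at least $x$ with probability at most $2e^{-x^2/(2NC^2)}$. The last tool is a special case of \citet[Corollary~2.4]{Rudelson2013}.

\begin{lemma}\label{lem:ball}
There is an absolute constant $c_0>0$ with the following property. If $x$ is uniform on $\{-1,1\}^b$, $\Pi$ is an orthogonal projection of rank $r$ in $\RR^b$, and $z\in\RR^b$, then
\[
\PP\big[\|\Pi x-z\|_2\le\tfrac12\sqrt r\,\big]\le2e^{-c_0r}.
\]
\end{lemma}

\section{Main results}\label{s:main}

\subsection{The number of jammed states}

\begin{theorem}\label{thm:total}
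There is a constant $c>0$ such that, as $n\to\infty$,
\[
\big(\tfrac14-o(1)\big)n^2\le\log|\cJ_n^+|\le\log|\cJ_n|\le\big(\tfrac12-c\big)n^2.
\]
\end{theorem}

On the exponential scale, the number of strict local minima is therefore at least the square root of the number of all states.

\subsection{Counting by energy}

It is convenient to write the energy as $u=-\beta^3$. Put
\[
\sigma(\beta)=\begin{cases}\frac14,&0\le\beta\le\frac12,\\[.5ex]\beta(1-\beta),&\frac12<\beta<1.\end{cases}
\]

\begin{theorem}\label{thm:energy}
Let $u=-\beta^3$ with $\beta\in[0,1)$, and let $\varepsilon>0$. Then
\begin{align}
\liminf_{n\to\infty}n^{-2}\log\big|\{S\in\cJ_n^+\colon|U(S)-u|\le\varepsilon\}\big|&\ge\sigma(\beta),\label{eq:elow}\\
\limsup_{n\to\infty}n^{-2}\log\big|\{S\in\cJ_n\colon U(S)\le u\}\big|&\le\tfrac12(1-\beta^2).\label{eq:eup}
\end{align}
\end{theorem}

In particular, every open subinterval of $[-1,0]$ contains the energies of $2^{\Theta(n^2)}$ strictly jammed states. For $\beta\ge\frac12$ the two bounds differ by $\frac12(1-\beta)^2$. As $u\downarrow-1$, both equal $\frac13(1+u)+O((1+u)^2)$.

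\subsection{Counting by weak edges}

Fix a sequence $(\Delta_n)$ with $\Delta_n/\sqrt n\to\infty$ and $\Delta_n/n\to0$. Call an edge \emph{weak} if its stability is less than $\Delta_n$.

\begin{theorem}\label{thm:weak}
For every $\omega\in(0,\frac14]$,
\[
\lim_{n\to\infty}n^{-2}\log\big|\{S\in\cJ_n\colon S\text{ has at most }\omega n^2\text{ weak edges}\}\big|=\omega.
\]
The same holds with $\cJ_n^+$ in place of $\cJ_n$.
\end{theorem}

So each weak edge is worth asymptotically one bit in this range, and only $2^{o(n^2)}$ jammed states have no weak edge.

\begin{corollary}\label{cor:typical}
Let $S$ be uniform on $\cJ_n$, or uniform on $\cJ_n^+$, and let $\varepsilon\in(0,\frac14)$. With probability at least $1-2^{-\Omega(n^2)}$, we have $U(S)\ge-2^{-3/2}-\varepsilon$ and $S$ has at least $(\frac14-\varepsilon)n^2$ weak edges.
\end{corollary}

\begin{proof}
If $\beta^3>2^{-3/2}$, then $\frac12(1-\beta^2)<\frac14$. By \eqref{eq:eup} and Theorem~\ref{thm:weak}, at most $2^{(1/4-\delta)n^2}$ jammed states violate one of the two conclusions, for some $\delta>0$ and all large $n$. Now divide by the lower bound in Theorem~\ref{thm:total}.
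\end{proof}

\section{Examples and remarks}\label{s:examples}

The jammed states behind our lower bounds consist of a fixed pattern on a set $A$, a fixed pattern on its complement $B$, and random signs in between. We describe these ingredients in turn.

\subsection{Three building blocks}

The pattern on $A$ comes from a classical regular two-graph; see \citet{Seidel1976} for background. The relevance of two-graphs to jamming was noted by \citet{Marvel2009}.

\begin{example}\label{ex:R}
Let $M\ge2$ be a power of $2$, and put $q=M^2$. Choose $M/2$ directions in the affine plane $\FF_M^2$, including the horizontal one. Define a $q\times q$ matrix by $R_{xy}=1$ if $x=y$ or the line through $x$ and $y$ has a chosen direction, and $R_{xy}=-1$ otherwise. Then
\begin{equation}\label{eq:R}
R^2=4R+(q-4)I,\qquad \tr R^3=5q^2-4q.
\end{equation}
To verify this, let $P_e(x,y)$ be the indicator that $x$ and $y$ lie on a common line of direction $e$. We have $P_e^2=MP_e$, $P_eJ=MJ$, $J^2=M^2J$, and $P_eP_{e'}=J$ for $e\ne e'$. Put $Q=2\sum_eP_e-J$, where the sum runs over the chosen directions. Then
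\[
Q^2=4M\sum_eP_e+\big(M(M-2)-2M^2+M^2\big)J=2MQ.
\]
Since $Q=R+(M-2)I$, the first identity in \eqref{eq:R} follows. The second follows from it, because $\tr R=q$ and $\tr R^2=q^2$.\hfill$\square$
\end{example}

The pattern on $B$ serves to adjust the energy.

\begin{example}\label{ex:T}
Call a symmetric $p\times p$ matrix $T$ with entries $\pm1$ and unit diagonal \emph{rigid} if $T_{ij}(T^2)_{ij}\ge1$ for all $i,j$. Put $\tau(T)=p^{-3}\tr T^3$. We claim that every $v\in[0,1]$ is a limit of values $\tau(T)$ with $T$ rigid.

Split $[p]$ into parts of sizes $p_1,p_2,p_3<p/2$, and let $T$ equal $1$ within parts and $-1$ between them. Then $T_{ij}(T^2)_{ij}$ equals $p$ or one of the numbers $p-2p_k$, so $T$ is rigid. Moreover, $\tau(T)=1-12p_1p_2p_3/p^3$, and these values are dense in $[\frac59,1]$. Kronecker products of rigid matrices are rigid, and $\tau$ is multiplicative. This proves the claim.\hfill$\square$
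\end{example}

The signs between $A$ and $B$ are assembled from the following arrays.

\begin{example}\label{ex:null}
Let $n_1,\dots,n_4$ be even, with product $N$. An array $z\colon[n_1]\times\dots\times[n_4]\to\{-1,1\}$ is \emph{null} if it sums to zero along every axis-parallel line. We have
\begin{equation}\label{eq:nullcount}
\log|\{\text{null arrays}\}|\ge N\Big(1-2\sum_{e=1}^4\frac{\log n_e}{n_e}\Big).
\end{equation}
Indeed, an array with sides $n_e/2$ has $N/(8n_e)$ lines in direction $e$, each with at most $n_e$ possible sums. Hence there is a family $\mathcal Z$ of such arrays, all with the same line sums, such that
\[
\log|\mathcal Z|\ge\frac N{16}-\sum_{e=1}^4\frac{N\log n_e}{8n_e}.
\]
Cut the full box into $16$ boxes indexed by $\xi\in\{0,1\}^4$, and fill box $\xi$ with $(-1)^{\xi_1+\dots+\xi_4}$ times an arbitrary member of $\mathcal Z$. Each of the $|\mathcal Z|^{16}$ results is null, which gives \eqref{eq:nullcount}.

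If $z$ is a uniformly random null array, then $\EE z(i)=0$ by symmetry, and
\begin{equation}\label{eq:cov}
\EE\{z(i)z(j)\}=\prod_{e\colon i_e\ne j_e}\frac{-1}{n_e-1}.
\end{equation}
To see this, note that the law of $z$ is invariant under permutations along each axis. The left-hand side is therefore a function $\phi(E)$ of the set $E=\{e\colon i_e\ne j_e\}$, and $\phi(\emptyset)=1$. For $e\notin E$, summing over the line through $j$ in direction $e$ gives $\phi(E)+(n_e-1)\phi(E\cup\{e\})=0$.\hfill$\square$
\end{example}

\subsection{Remarks}

\begin{enumerate}[label=(\alph*)]
\item \citet{Antal2005} also considered the number of classes of jammed states under relabelling of the vertices. Since $n!=2^{o(n^2)}$, our three theorems hold unchanged for these classes.

\item We do not determine the constant in Theorem~\ref{thm:total}, nor do we show that $n^{-2}\log|\cJ_n|$ converges. Our lower bound comes from an almost arbitrary bipartite graph with nearly equal sides, as in the count of triangle-free graphs by \citet{Erdos1976}. It is natural to ask whether $\frac14$ is the correct constant here as well. By Theorem~\ref{thm:weak}, a larger constant could only come from states in which more than half of the edges are weak.

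\item Corollary~\ref{cor:typical} concerns the uniform distribution on jammed states. The states built from three cliques, which dominate the simulations of \citet{Marvel2009}, have energy at most $-\frac59+o(1)$ and are therefore atypical. Our results do not decide whether the dynamics of \citet{Antal2005}, started from a random state, avoids jamming with probability tending to one.
\end{enumerate}

\section{Proofs of the main results}\label{s:proofs}

\subsection{A large family of jammed states}

All lower bounds follow from one construction.

\begin{proposition}\label{prop:family}
Let $\alpha\in(0,\frac12)$, $v\in[0,1]$ and $\varepsilon\in(0,1)$. There is a $c>0$ such that, for all large $n$, at least $2^{(\alpha(1-\alpha)-\varepsilon)n^2}$ states $S\in\cJ_n^+$ have the following properties:
\begin{enumerate}
\item[$(i)$] $\alpha(1-\alpha)n^2+O(n)$ edges have stability in $\{1,2,3\}$, and all others have stability at least $cn$;
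\item[$(ii)$] $|U(S)+(1-\alpha)^3v|\le\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a rigid $p\times p$ matrix $T$ with $|\tau(T)-v|\le\varepsilon/3$. Choose a power of two $m\ge4$ and then an even integer $\ell\ge m$ such that, with $q=m^4$,
\begin{equation}\label{eq:par}
\frac{8\log m}m\le\varepsilon,\qquad\frac5q\le\frac\varepsilon3,\qquad\frac1{\ell-1}\le\frac{2\alpha}q.
\end{equation}
These parameters stay fixed as $n\to\infty$, and implied constants may depend on them.

\smallskip\noindent
{\bf Step 1: Construction.}
Let $R$ be as in Example~\ref{ex:R} with $M=m^2$. Label the points of each horizontal line bijectively by $[m]^2$. Join two points if they lie on the same horizontal line and their labels differ in exactly one coordinate. Let $\Gamma$ be the adjacency matrix of this graph. Note that $\Gamma_{xy}=1$ implies $R_{xy}=1$. Put
\[
t=\ell\Big\lfloor\frac{\alpha n}{q\ell}\Big\rfloor,\qquad A=\FF_M^2\times[t],\qquad K=R\otimes J_t-I-2\,\Gamma\otimes I_t.
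\]
Then $K$ is a state on $A$.

Let $B$ consist of the remaining $b=n-qt$ vertices, and put $t'=\ell\lfloor b/(p\ell)\rfloor$. Form $p$ classes of $t'$ vertices each, and call their union $B_0$. Fewer than $p\ell$ vertices of $B$ are left over; add them to class $1$. For distinct vertices in classes $g$ and $g'$, let the corresponding entry of $L$ be $T_{gg'}$, and let $L$ have zero diagonal.

It remains to define an $A\times B$ matrix $Y$. Split $[t]$ into intervals of length $\ell$. A \emph{row group} is the product of a horizontal line with one such interval, identified with $[m]^2\times[\ell]$. Split each class of $B_0$ into \emph{column groups} of size $\ell$. Fill each block formed by a row group and a column group with a uniformly random null array on $[m]^2\times[\ell]^2$, independently for different blocks. Finally, let $y$ be the column of a fixed vertex of $B_0$ in class $1$, and give the leftover vertices the columns $y,-y,y,\dots$ in turn. Put
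\[
S=\begin{pmatrix}K&Y\\Y^\top&L\end{pmatrix},\qquad\text{so that}\qquad
S^2=\begin{pmatrix}K^2+YY^\top&KY+YL\\(KY+YL)^\top&L^2+Y^\top Y\end{pmatrix}.
\]

\smallskip\noindent
{\bf Step 2: Edges between $A$ and $B$.}
The vanishing sums along the first two axes of the arrays give $(\Gamma\otimes I_t)Y=-2Y$. Those along the third axis give $(R\otimes J_t)Y=0$. Both identities also hold for the leftover columns, and so
\begin{equation}\label{eq:KY}
KY=3Y.
\end{equation}
The sums along the fourth axis show that each row of $Y$ sums to zero over each class, except that the sum over class $1$ may be $\pm1$. Hence
\begin{equation}\label{eq:YL}
YL=-Y+E,\qquad\text{where $E$ has entries in }\{-1,0,1\}.
\end{equation}
Every edge between $A$ and $B$ therefore has stability in $\{1,2,3\}$.

\smallskip\noindent
{\bf Step 3: Concentration.}
For $i,j\in A$, put $\rho_{ij}=\EE\{Y_{ik}Y_{jk}\}$, which does not depend on $k\in B$. It vanishes if $i$ and $j$ lie in different row groups, and is given by \eqref{eq:cov} otherwise. Up to $O(1)$, the entry $(YY^\top)_{ij}$ is a sum of independent bounded terms, one for each column group.

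If $k,k'\in B$ lie in different classes, then their columns are taken, up to sign, from different column groups. So $(Y^\top Y)_{kk'}$ is a sum of independent bounded terms with mean zero, one for each row group. By Hoeffding's inequality and a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:conc}
|(YY^\top)_{ij}-b\rho_{ij}|\le n^{2/3},\qquad|(Y^\top Y)_{kk'}|\le n^{2/3}
\end{equation}
for all such pairs. In Steps 4 and 5 we assume \eqref{eq:conc}.

\smallskip\noindent
{\bf Step 4: Edges inside $A$.}
Let $i=(x,\lambda)$ and $j=(x',\lambda')$ be distinct. Each row of $K$ differs from the corresponding row of $R\otimes J_t$ in $O(1)$ places. Hence
\[
\kappa_{ij}=K_{ij}\big(t(R^2)_{xx'}+b\rho_{ij}\big)+O(n^{2/3}),
\]
where $t=\alpha n/q+O(1)$ and $b=(1-\alpha)n+O(1)$. If $\lambda\ne\lambda'$, then \eqref{eq:cov} and \eqref{eq:par} give
\begin{equation}\label{eq:layers}
b|\rho_{ij}|\le\frac n{\ell-1}\le\frac{2\alpha n}q.
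\end{equation}
We use \eqref{eq:R} in each of three cases.
\begin{itemize}
\item Suppose that $x=x'$. Then $\lambda\ne\lambda'$, $K_{ij}=1$ and $(R^2)_{xx}=q$. So $\kappa_{ij}\ge(\alpha-2\alpha/q)n-o(n)$.
\item Suppose that $\lambda=\lambda'$ and $\Gamma_{xx'}=1$. Then $K_{ij}=-1$, $(R^2)_{xx'}=4$ and $\rho_{ij}=-1/(m-1)$. So
\[
\kappa_{ij}=\Big(\frac{1-\alpha}{m-1}-\frac{4\alpha}{m^4}\Big)n+o(n),
\]
and the coefficient is positive because $\alpha<\frac12$ and $m\ge4$.
\item In all other cases $x\ne x'$ and $K_{ij}=R_{xx'}$, so that $\kappa_{ij}=4t+R_{xx'}b\rho_{ij}+o(n)$. If $\lambda\ne\lambda'$, we use \eqref{eq:layers}. If $\lambda=\lambda'$ and $x,x'$ lie on different horizontal lines, then $\rho_{ij}=0$. If $\lambda=\lambda'$ and they lie on the same horizontal line, then their labels differ in both coordinates, so $\rho_{ij}>0$, while $R_{xx'}=1$. In each situation $\kappa_{ij}\ge2\alpha n/q-o(n)$.
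\end{itemize}

\smallskip\noindent
{\bf Step 5: Edges inside $B$.}
Let $k\ne k'$ lie in classes $g$ and $g'$. Then $(L^2)_{kk'}=t'(T^2)_{gg'}+O(1)$. If $g=g'$, the trivial bound $|(Y^\top Y)_{kk'}|\le|A|$ gives
\[
\kappa_{kk'}\ge pt'-|A|-O(1)=(1-2\alpha)n-O(1).
\]
If $g\ne g'$, rigidity and \eqref{eq:conc} give $\kappa_{kk'}\ge t'-o(n)=(1-\alpha)n/p-o(n)$. This proves $(i)$. In a balanced state every stability equals $n-2$, so $S$ is not balanced, and hence $S\in\cJ_n^+$.

\smallskip\noindent
{\bf Step 6: Energy and count.}
By \eqref{eq:KY} and \eqref{eq:YL},
\begin{align*}
\tr S^3&=\tr K^3+\tr L^3+3\tr(Y^\top KY)+3\tr(YLY^\top)\\
&=t^3\tr R^3+(t')^3\tr T^3+O(n^2).
\end{align*}
The first term lies in $[0,5n^3/q]$ by \eqref{eq:R}. The second equals $(1-\alpha)^3\tau(T)n^3+O(n^2)$. With \eqref{eq:par} this proves $(ii)$.

By \eqref{eq:nullcount} and \eqref{eq:par}, the matrix $Y$ is uniformly distributed on a set with at least $2^{(1-\varepsilon)|A||B_0|}$ elements. A fraction $1-o(1)$ of them satisfy \eqref{eq:conc}. Since $|A||B_0|=\alpha(1-\alpha)n^2+O(n)$ and $\alpha(1-\alpha)<\frac14$, the claimed count follows.
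\end{proof}

\subsection{A sampling lemma}

The sign of a very stable edge can be predicted from the triangles that it forms with a few sampled vertices. This is the exhaustive sampling idea of \citet{Arora1999}, which we use here for counting.

\begin{lemma}\label{lem:sample}
Let $D\subseteq[n]$ have size $d$. Let $k\ge1$ be an integer, let $\Delta>0$ and $g\ge0$, and suppose that $4d^2/(k\Delta^2)\le\theta\le\frac12$. Let $\mathcal G$ be the set of $S\in\cJ_n$ in which at least $g$ edges inside $D$ have stability at least $\Delta$. Then
\[
\log|\mathcal G|\le\binom n2-g+kd+k\log n+\tfrac12\big(\theta+H(\theta)\big)d^2.
\]
\end{lemma}

\begin{proof}
Given $S$ and a sample $v_1,\dots,v_k\in D$, define for distinct $i,j\in D$
\[
h_{ij}=\sum_{v\notin D}s_{iv}s_{vj}+\frac dk\sum_{r=1}^ks_{iv_r}s_{v_rj}.
\]
Call $ij$ \emph{faulty} if $|h_{ij}-(S^2)_{ij}|\ge\Delta/2$, and \emph{predicted} if $|h_{ij}|\ge\Delta/2$. For an independent uniform sample, $h_{ij}$ has mean $(S^2)_{ij}$ and variance at most $d^2/k$. By Chebyshev's inequality each edge is faulty with probability at most $\theta$. So every $S$ admits a sample with at most $\theta\binom d2$ faulty edges.

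Fix one of the at most $n^k$ samples. We count the states $S\in\mathcal G$ for which it has this property. Let $D'=D\setminus\{v_1,\dots,v_k\}$, and fix the signs of all edges that do not lie inside $D'$. These signs determine all $h_{ij}$, and hence the number $P$ of predicted edges inside $D'$. An edge of stability at least $\Delta$ is either faulty or predicted. We may therefore assume that
\[
P\ge g-\theta\binom d2-kd,
\]
since otherwise there is no state to count.

If $ij$ is predicted and not faulty, then $(S^2)_{ij}$ is non-zero and has the sign of $h_{ij}$. As $S$ is jammed, $s_{ij}$ has this sign too. So there are at most $2^{H(\theta)\binom d2}$ choices for the signs of the $P$ predicted edges inside $D'$. Every other edge has two possible signs. Altogether,
\[
|\mathcal G|\le n^k\,2^{\binom n2-g+\theta\binom d2+kd}\,2^{H(\theta)\binom d2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:total}}

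\begin{proof}
The lower bound follows from Proposition~\ref{prop:family} by letting $\alpha\uparrow\frac12$ and $\varepsilon\downarrow0$.

For the upper bound, put $\eta=1/200$, and choose $\gamma\in(0,\frac1{16}]$ with $H(2\gamma)\ln2\le c_0/16$. Then choose $\delta\in(0,\frac14]$ so small that $\theta=128\delta/(\gamma\eta^2)$ satisfies $\theta\le\frac12$ and $\theta+H(\theta)\le\gamma/8$. Fix disjoint sets $A,C\subseteq[n]$ of size $a=\lfloor\delta n\rfloor$. Let $B$ be the set of the other $b=n-2a$ vertices, so that $b\ge n/2\ge2a$.

Call an entry of $S^2$ \emph{large} if its absolute value is at least $\eta\sqrt n$. Steps 1 and 2 show that, for all but a fraction $2^{-\Omega(n^2)}$ of all states, the $A\times C$ block of $S^2$ has at least $\gamma a^2$ large entries. Step 3 counts the jammed states with this property.

Let $S$ be uniform on $\cS_n$. The block in question equals $XZ+F$, where $X$ and $Z$ are the $A\times B$ and $B\times C$ blocks of $S$, and $F$ depends only on the edges inside $A\cup C$. In particular, $X$, $Z$ and $F$ are independent.

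\smallskip\noindent
{\bf Step 1: Singular values of $Z$.}
Reveal the columns of $Z$ one at a time. Call a column \emph{good} if its distance from the span of the earlier columns exceeds $\sqrt{b/8}$. That span has codimension at least $b/2\ge a$. By Lemma~\ref{lem:ball}, a column fails to be good with conditional probability at most $2e^{-c_0a}$. So, except with probability at most $2^a(2e^{-c_0a})^{a/2}=2^{-\Omega(n^2)}$, there are $p\ge a/2$ good columns.

In that case let $G$ be the Gram matrix of the good columns, divided by $b$. Then $\det G\ge8^{-p}$ and $\tr G=p$. The product of any $j$ eigenvalues of $G$ is at most $(p/j)^j\le2^p$. If more than $p/2$ eigenvalues were below $1/256$, we would get $\det G<256^{-p/2}2^p=8^{-p}$. So at least $p/2$ of them are at least $1/256$. Adding columns does not decrease singular values, and $\sqrt b/16\ge\sqrt n/23$. Hence
\begin{equation}\label{eq:sing}
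Z\text{ has at least $a/4$ singular values that are at least }\sqrt n/23.
\end{equation}

\smallskip\noindent
{\bf Step 2: Many large entries.}
Condition on $F$ and on a matrix $Z$ satisfying \eqref{eq:sing}. Let $C'\subseteq C$ omit at most $2\gamma a\le a/8$ elements, and let $Z'$ be the restriction of $Z$ to the columns in $C'$. By interlacing, $Z'$ has $r\ge a/8$ singular values $\mu_1,\dots,\mu_r\ge\sqrt n/23$. Let $e_1,\dots,e_r\in\RR^B$ and $e_1',\dots,e_r'\in\RR^{C'}$ be corresponding left and right singular vectors, and let $\Pi$ project onto the span of the former. For all $x\in\RR^B$ and $f\in\RR^{C'}$,
\[
\|(Z')^\top x+f\|_2^2\ge\sum_{j=1}^r\big(\mu_j\langle e_j,x\rangle+\langle e_j',f\rangle\big)^2\ge\frac n{23^2}\|\Pi x-z\|_2^2,
\]
where $z=-\sum_j\mu_j^{-1}\langle e_j',f\rangle e_j$.

Take for $x$ a row of $X$, and for $f$ the corresponding row of $F$ restricted to $C'$. If this row of $XZ+F$ has no large entry in $C'$, then
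\[
\|\Pi x-z\|_2\le23\eta\sqrt a\le23\eta\sqrt{8r}\le\tfrac12\sqrt r.
\]
By Lemma~\ref{lem:ball} and a union bound over $C'$, the probability that a given row has at most $2\gamma a$ large entries is at most
\[
2^{H(2\gamma)a}\cdot2e^{-c_0a/8}\le2e^{-c_0a/16}.
\]
The rows of $X$ are independent. So the probability that this happens for at least $a/2$ rows is at most $2^a(2e^{-c_0a/16})^{a/2}=2^{-\Omega(n^2)}$. Outside this event there are at least $\gamma a^2$ large entries.

\smallskip\noindent
{\bf Step 3: Counting.}
In a jammed state, a large entry corresponds to an edge of stability at least $\eta\sqrt n$. Apply Lemma~\ref{lem:sample} with
\[
D=A\cup C,\qquad\Delta=\eta\sqrt n,\qquad g=\gamma a^2,\qquad k=\lceil\gamma a/8\rceil.
\]
Here $d=2a$, so $4d^2/(k\Delta^2)\le\theta$ and $kd\le\gamma a^2/4+2a$. Moreover, $\frac12(\theta+H(\theta))d^2\le\gamma a^2/4$. Hence at most $2^{\binom n2-\gamma a^2/2+O(n\log n)}$ jammed states have $\gamma a^2$ or more large entries in the block. By Steps 1 and 2, at most $2^{\binom n2-\Omega(n^2)}$ states have fewer. Adding the two bounds completes the proof.
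\end{proof}

\subsection{Proof of Theorem~\ref{thm:energy}}

\begin{proof}
For \eqref{eq:elow}, apply Proposition~\ref{prop:family} with an arbitrarily small error parameter. If $\beta>\frac12$, take $\alpha=1-\beta$ and $v=1$. If $\beta\le\frac12$, take $v=\beta^3/(1-\alpha)^3$ and let $\alpha\uparrow\frac12$. We prove \eqref{eq:eup} in two steps.

\smallskip\noindent
{\bf Step 1: Passage to kernels.}
Write $(W\circ V)(x,y)=\int W(x,z)V(z,y)\,dz$, and put
\[
t(W)=\iint W\cdot(W\circ W),\qquad\Phi(W)=\iint|W\circ W|-t(W)\ge0.
\]
For kernels $W$ and $V$ and fixed $y$, we have $\int|((W-V)\circ V)(x,y)|\,dx\le\|W-V\|_\square$ by the definition of the cut norm. The same holds for $W\circ(W-V)$ with the roles of $x$ and $y$ exchanged. Hence $\|W\circ W-V\circ V\|_1\le2\|W-V\|_\square$. Replacing one factor at a time also gives $|t(W)-t(V)|\le3\|W-V\|_\square$. Both $t$ and $\Phi$ are invariant under relabelling, so they are continuous on $\cW$. Thus the sets
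\[
\cC_\delta=\{W\colon\Phi(W)\le\delta,\ t(W)\ge\beta^3-\delta\},\qquad\delta\ge0,
\]
are closed. They all contain the constant kernel $1$.

On the square with index $(i,j)$, the kernel $W^S\circ W^S$ equals $(S^2)_{ij}/n+O(1/n)$. If $S$ is jammed, then $|(S^2)_{ij}|=s_{ij}(S^2)_{ij}$ for $i\ne j$, and so $\Phi(W^S)=O(1/n)$. Also, $t(W^S)=-U(S)+O(1/n)$. For fixed $\delta>0$ and large $n$, every state counted in \eqref{eq:eup} therefore has $W^S\in\cC_\delta$. By Theorem~\ref{thm:CV}, the left-hand side of \eqref{eq:eup} is at most $\sup_{\cC_\delta}\Ent$. By compactness and upper semicontinuity, this supremum tends to $\sup_{\cC_0}\Ent$ as $\delta\downarrow0$.

\smallskip\noindent
{\bf Step 2: The entropy bound.}
Let $W\in\cC_0$ and $\Lambda=\{W\circ W\ne0\}$. Since $\Phi(W)=0$, we have $|W|=1$ almost everywhere on $\Lambda$. Let $r$ be the measure of $\Lambda$, and put $w=\iint_{\Lambda^c}W^2$. Then $\|W\|_2^2=r+w$. By the Cauchy--Schwarz inequality,
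\[
\beta^3\le t(W)=\iint_\Lambda|W\circ W|\le\sqrt r\,\|W\circ W\|_2\le\sqrt r\,\|W\|_2^2=\sqrt{r(r+w)^2}.
\]
The inequality of arithmetic and geometric means gives $r(r+w)^2\le(r+\frac23w)^3$. Hence $r+\frac23w\ge\beta^2$. Finally, Pinsker's inequality gives
\[
H\Big(\frac{1+x}2\Big)\le1-\frac{x^2}{2\ln2}\le1-\tfrac23x^2,
\]
and the set $\Lambda$ contributes no entropy. Therefore
\[
\Ent(W)\le\tfrac12\big(1-r-\tfrac23w\big)\le\tfrac12(1-\beta^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

\begin{proof}
For the lower bound, apply Proposition~\ref{prop:family} with $v=1$ and with $\alpha\in(0,\frac12)$ such that $\alpha(1-\alpha)<\omega$. Since $\Delta_n=o(n)$, the resulting strictly jammed states have at most $\omega n^2$ weak edges for large $n$. Let $\varepsilon\downarrow0$ and $\alpha(1-\alpha)\uparrow\omega$.

For the upper bound, fix $\varepsilon>0$ and apply Lemma~\ref{lem:sample} with
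\[
D=[n],\qquad\Delta=\Delta_n,\qquad g=\binom n2-\omega n^2,\qquad k=\lceil\varepsilon n\rceil,\qquad\theta=\frac{4n}{\varepsilon\Delta_n^2}.
\]
Since $\theta\to0$, at most $2^{(\omega+\varepsilon+o(1))n^2}$ jammed states have at most $\omega n^2$ weak edges. Let $\varepsilon\downarrow0$. As $\cJ_n^+\subseteq\cJ_n$, both statements follow.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Antal et~al.(2005)]{Antal2005}
T.~Antal, P.~L. Krapivsky and S.~Redner (2005). Dynamics of social balance on networks. \emph{Phys. Rev. E} \textbf{72}, 036121.

\bibitem[Arora et~al.(1999)]{Arora1999}
S.~Arora, D.~Karger and M.~Karpinski (1999). Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. System Sci.} \textbf{58}, 193--210.

\bibitem[Cartwright and Harary(1956)]{Cartwright1956}
D.~Cartwright and F.~Harary (1956). Structural balance: a generalization of Heider's theory. \emph{Psychol. Rev.} \textbf{63}, 277--293.

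\bibitem[Chatterjee et~al.(2022)]{Chatterjee2022}
K.~Chatterjee, J.~Svoboda, \DJ.~\v{Z}ikeli\'c, A.~Pavlogiannis and J.~Tkadlec (2022). Social balance on networks: local minima and best-edge dynamics. \emph{Phys. Rev. E} \textbf{106}, 034321.

\bibitem[Chatterjee and Varadhan(2011)]{Chatterjee2011}
S.~Chatterjee and S.~R.~S. Varadhan (2011). The large deviation principle for the Erd\H{o}s--R\'enyi random graph. \emph{European J. Combin.} \textbf{32}, 1000--1017.

\bibitem[Erd\H{o}s et~al.(1976)]{Erdos1976}
P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild (1976). Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, Vol.~II, 19--27. Accad. Naz. Lincei, Rome.

\bibitem[Heider(1946)]{Heider1946}
F.~Heider (1946). Attitudes and cognitive organization. \emph{J. Psychol.} \textbf{21}, 107--112.

\bibitem[Hoeffding(1963)]{Hoeffding1963}
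W.~Hoeffding (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem[Lov\'asz and Szegedy(2007)]{Lovasz2007}
L.~Lov\'asz and B.~Szegedy (2007). Szemer\'edi's lemma for the analyst. \emph{Geom. Funct. Anal.} \textbf{17}, 252--270.

\bibitem[Marvel et~al.(2009)]{Marvel2009}
S.~A. Marvel, S.~H. Strogatz and J.~M. Kleinberg (2009). Energy landscape of social balance. \emph{Phys. Rev. Lett.} \textbf{103}, 198701.

\bibitem[Rudelson and Vershynin(2013)]{Rudelson2013}
M.~Rudelson and R.~Vershynin (2013). Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} \textbf{18}, no.~82.

\bibitem[Seidel(1976)]{Seidel1976}
J.~J. Seidel (1976). A survey of two-graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, Vol.~I, 481--511. Accad. Naz. Lincei, Rome.

\bibitem[Vaccario et~al.(2026)]{Vaccario2026}
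G.~Vaccario, P.~J. G\'orski, G.~Andres, M.~S. Mariani and J.~A. Ho{\l}yst (2026). Structural balance in complex networks: from measurement to dynamics, emergence and implications. arXiv:2611.21963.

\end{thebibliography}

\end{document}
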